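\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\T}{\mathbf T}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\UW}{\operatorname{UW}}
\newcommand{\FillRad}{\operatorname{FillRad}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mc}{\dim_{mc}}
\newcommand{\wt}{\widetilde}
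\newcommand{\wh}{\widehat}

\begin{document}

\title{Circle bundles and Urysohn width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much of the size of a manifold must be inherited by a circle bundle over it. Suppose the base admits a $1$-Lipschitz map of degree $d$ to the unit $n$-sphere. For $3\le k\le n$, the Urysohn $k$-width of the total space is at least $1$ unless $d$ is divisible by the factorial of $\lfloor (n-1)/(k-1)\rfloor$, in which case it can be arbitrarily small. The lower bound extends Gromov's inequality between width and filling radius to arbitrary circle bundles, and is proved by rotating piecewise constant loops in a polyhedron. The same factorial governs macroscopic dimension. In particular, for odd degree the exact threshold is $\lceil n/2\rceil+1$. For bundles whose structure group is a torus, we find the threshold at each prime up to an additive constant.
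\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns a basic problem of quantitative topology: if a manifold is large in $n$ directions, in how many directions must a circle bundle over it be large? When the bundle has a section, the answer is at least $n$. In general, the fundamental cohomology class of the base may vanish on the total space, and the usual methods for bounding width from below lose their starting point. We prove a lower bound which holds for every circle bundle, and show that it is exact.

The answer turns out to be arithmetic. It depends on the coefficients with which the base is large, and a base which is large modulo a prime $p$ passes on roughly one $p$th of its dimensions. Keeping track of all primes and their powers at once leads to a factorial.

The rest of the Introduction states the results and places them in context. Section~\ref{prelim} collects background on cohomology, covers and trigonometric moments. Section~\ref{step} studies the space of piecewise constant loops in a polyhedron, and Section~\ref{lower} uses it to prove the lower bounds. Section~\ref{examples} constructs the examples which match them. Section~\ref{tori} turns to more general fibers.

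\subsection{Width and circle bundles}

The {\em Urysohn $k$-width} $\UW_k(M)$ of a metric space is the infimum of those $\delta$ for which $M$ admits a continuous map to a simplicial complex of dimension at most $k$ with all fibers of diameter at most $\delta$. The {\em macroscopic dimension} $\mc M$ is the least $k$ for which $\UW_k(M)$ is finite. Both notions are central to Gromov's study of large manifolds and scalar curvature \cite{Gwidth, Gmacro}.

Width is usually bounded below by homology. A closed connected oriented Riemannian $n$-manifold $B$ embeds isometrically in $L^\infty(B)$ by its distance functions. Its {\em filling radius} $\FillRad(B;\Lambda)$ is the infimum of those $\rho$ for which the fundamental class with coefficients in $\Lambda$ vanishes in the $\rho$-neighborhood of $B$. Gromov's inequality \cite[Appendix 1]{Gfill} reads
\begin{equation}\label{gromov}
\UW_{n-1}(B)\ge 2\FillRad(B;\Lambda).
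\end{equation}

Width behaves badly in families and under coverings, see \cite{BB, ABG}, and circle bundles are a principal source of its subtleties. Bolotov \cite{Bol} used them to produce manifolds whose universal covers have macroscopic dimension exactly one less than their dimension (see \cite{Dra} for recent developments). Kumar and Sen \cite{KS2} estimated from below the codimension two width of suitable circle bundles over bases of large hypersphericity radius. In the opposite direction, they found \cite{KS1} circle bundles over macroscopically large $n$-manifolds for which the macroscopic dimension falls to at most $\lceil n/2\rceil+1$. This leaves the problem of deciding what survives for an arbitrary bundle. We know of no earlier lower bound which grows with $n$ and places no condition on the bundle.

\subsection{A lower bound with finite coefficients}

We write $\T=\R/\Z$, and by a circle bundle we mean a principal $\T$-bundle. The numerical range of our estimate is the following.

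\begin{defn}\label{admissible}
A pair of integers $(k,m)$ with $1\le k<n$ and $m\ge2$ is {\em $n$-admissible} if there is an integer $r\geq 2$ with $r(k-1)<n$ such that either

(a) $k\ge3$ and $m$ divides $r!$, or

(b) $m=r$ is prime.
\end{defn}

Our main result, proved in Section~\ref{metric}, is an analogue of \eqref{gromov} in which the width is measured on the total space.

\begin{thm}\label{main}
Let $B$ be a complete connected oriented Riemannian $n$-manifold, and $\pi:E\to B$ a circle bundle with any Riemannian metric for which $\pi$ is $1$-Lipschitz. Let $(k,m)$ be $n$-admissible.

(1) If $B$ is closed, then
$$
\UW_k(E)\ge 2\FillRad(B;\Z/m).
$$

(2) Suppose there is a $1$-Lipschitz map from $B$ to the round $n$-sphere of radius $R$, constant outside a compact set, whose degree is not divisible by $m$. Then
$$
\UW_k(E)\ge R.
$$
\end{thm}

For example, $(\lceil n/2\rceil,2)$ is $n$-admissible for all $n\ge2$. Thus every circle bundle over a closed base satisfies $\UW_{\lceil n/2\rceil}(E)\ge2\FillRad(B;\Z/2)$, whatever its Euler class and however short its fibers.

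\subsection{The factorial}

Consider all closed connected oriented Riemannian $n$-manifolds $B$ admitting a $1$-Lipschitz map of degree $d$ to the unit $n$-sphere, and all circle bundles $E\to B$ with Riemannian submersion metrics. Let $w(n,k,d)$ be the infimum of the resulting widths $\UW_k(E)$. In Section~\ref{sharp}, we establish the following dichotomy.

\begin{thm}\label{factorial}
Let $3\le k\le n$ and $r=\lfloor (n-1)/(k-1)\rfloor$. Then $w(n,k,d)=0$ if $r!$ divides $d$, and $w(n,k,d)\ge1$ otherwise.
\end{thm}

In dimension $n=13$, for instance, the least positive degrees allowing small $k$-width for $k=8,7,6,5,4,3$ are $1,2,2,6,24,720$. One prime at a time, the answer takes a simpler form and requires no restriction on $k$.

\begin{thm}\label{primes}
Let $n\ge2$ and let $p$ be prime. The least $k$ such that $w(n,k,d)=0$ for some $d$ prime to $p$ is $\lceil n/p\rceil+1$.
\end{thm}

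\begin{remark}
For $k=2$, we show that $w(n,2,d)$ vanishes when $(n-1)!$ divides $d$, and that its vanishing forces every prime less than $n$ to divide $d$. We do not determine the exact set of degrees in this case.
\end{remark}

\subsection{Macroscopic dimension}

The same dichotomy holds for universal covers, where no choice of metric is involved.

\begin{thm}\label{macro}
Let $X$ be a closed oriented aspherical smooth manifold of dimension $n\ge4$. Let $d\in\Z$, $3\le k\le n$ and $r=\lfloor (n-1)/(k-1)\rfloor$. The following are equivalent.

(1) There are a closed connected oriented $n$-manifold $B$, a map $B\to X$ of degree $d$ inducing an isomorphism on $\pi_1$, and a circle bundle $E\to B$ whose universal cover satisfies $\mc\wt E\le k$.

(2) $r!$ divides $d$.

Moreover, for odd $d$, the least value of $\mc\wt E$ over all such $B$ and all circle bundles $E\to B$ is exactly $\lceil n/2\rceil+1$.
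\end{thm}

So the number appearing in the examples of \cite{KS1} cannot be lowered for bases of odd degree, and each further drop in dimension is paid for by divisibility.

\subsection{Other fibers}

Let a torus $T$ act smoothly on a closed connected manifold $F$, and let $p$ be prime. Write $T[p]\subset T$ for the subgroup of elements killed by $p$, and $\nu$ for the least cardinality of a $T[p]$-orbit in $F$. Define $w_F(n,k,d)$ as above, using bundles with fiber $F$ and structure group $T$.

\begin{thm}\label{torus}
Let $n\geq 2$.

(1) If $\nu k<n$ and $d$ is prime to $p$, then $w_F(n,k,d)\ge1$.

(2) There is a constant $C$, depending only on $p$ and the action, such that whenever $\nu k\ge n+C$, we have $w_F(n,k,d)=0$ for some $d$ prime to $p$.
\end{thm}

In particular, for principal bundles under a torus of rank $s$, the threshold is $n/p^s+O(1)$.

\subsection{Interpretation: rotating loops}

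A map from the total space of a circle bundle to a $k$-dimensional complex $Y$ is a family of loops in $Y$, parametrized by the base and defined up to rotation. Our problem is thus one about the equivariant homology of the free loop space of $Y$. A theorem of Goodwillie \cite{Goo} asserts that the periodic version of this homology, with rational coefficients, depends only on $\pi_1(Y)$. One therefore expects rational invariants to be blind to the dimension of $Y$, and any obstruction to be torsion. Goodwillie's proof, through nilpotent extensions in cyclic homology, also involves division by factorials.

Our arguments do not use this theorem, but work with a finite-dimensional model. Let $W$ be the representation of $\T$ with weights $1,\dots,r$. Its Euler class is $r!$ times a generator. The examples are zero sets of sections of a bundle associated to $W$. For the lower bound, we use the fact that the sphere of $W$ is the space of probability measures on the circle with at most $r$ atoms. This goes back to Carath\'eodory, and is familiar from Vassiliev's resolutions of discriminants \cite{Vas}. Each such measure replaces a loop in $Y$ by a piecewise constant loop with at most $r$ jumps. Modulo $r!$, the Euler class vanishes, so a nonzero class of degree $n$ on the base yields a nonzero class of degree $n+2r-1$ on the sphere bundle. We show that this class comes from the space of piecewise constant loops up to rotation, which has dimension at most $r(k+1)-1$. Comparing the two numbers gives $n\le r(k-1)$.

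\section{Preliminaries}\label{prelim}

\subsection{Cohomology and dimension}

We use Alexander--Spanier cohomology \cite[Chapter 6]{Spa}. It is defined and homotopy invariant for all pairs of spaces, and agrees with singular cohomology for pairs of locally contractible metrizable spaces. For compact metrizable spaces and closed subspaces, it has the following properties.

\smallskip
\noindent{\em Continuity.} The cohomology of the intersection of a decreasing sequence of pairs is the direct limit of their cohomologies.

\smallskip
\noindent{\em Excision.} Restriction $H^*(A\cup A',A')\to H^*(A,A\cap A')$ is an isomorphism.

\smallskip
\noindent{\em Dimension.} $H^j(A,A')=0$ for $j$ greater than the covering dimension of $A$.

\smallskip
\noindent{\em Vietoris--Begle.} A surjection whose fibers have vanishing reduced cohomology in degrees at most $j$ induces an isomorphism in degrees at most $j$.

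\smallskip
For separable metrizable spaces, covering dimension does not increase on passing to a subspace, and a countable union of compact subsets of dimension at most $j$ has dimension at most $j$ \cite[Chapter 1]{Eng}.

\subsection{Covers}

Width will enter through the following standard observation. Recall that a cover has multiplicity at most $k+1$ if no point lies in more than $k+1$ of its members.

\begin{lemma}\label{cover}
Let $\pi:E\to B$ be a continuous map from a compact metrizable space to a metric space. Suppose $g:E\to Y$ is a continuous map to a simplicial complex of dimension at most $k$, with $\diam\pi(g^{-1}(y))<\delta$ for all $y$. Then $E$ has a finite cover of multiplicity at most $k+1$ by nonempty open sets $O$ with $\diam\pi(O)<\delta$.
\end{lemma}

\begin{proof}
By compactness, each $y\in g(E)$ has an open neighborhood $N$ with $\diam\pi(g^{-1}(N))<\delta$. The compact set $g(E)$ has dimension at most $k$, so its cover by these neighborhoods has a finite open refinement of multiplicity at most $k+1$. Pull this back to $E$.
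\end{proof}

\subsection{Trigonometric moments}

Fix $r\ge1$. Let $W=\C^r$, with $t\in\T$ acting on the $l$th coordinate by $e^{2\pi ilt}$, and let $S(W)$ be its unit sphere. Define the moment curve, and the moments of a measure $\mu$ on $\T$, by
$$
c(s)=(e^{2\pi is},e^{4\pi is},\dots,e^{2\pi irs}),\qquad c(\mu)=\int_\T c(s)\,d\mu(s).
$$
Let $\cP_r$ be the space of probability measures on $\T$ supported on at most $r$ points. It is compact and metrizable in the weak topology, and $\T$ acts on it by translation.

\begin{lemma}\label{moments}
If $J\subset\T$ has at most $r$ points, then $0\notin\conv c(J)$. The map $\mu\mapsto c(\mu)/|c(\mu)|$ is an equivariant homeomorphism $\cP_r\to S(W)$.
\end{lemma}

\begin{proof}
The vectors $c(s)$, $s\in J$, are linearly independent by the Vandermonde determinant. Carath\'eodory's theorem \cite[\S4.1]{GS} states that every nonzero vector of $W$ equals $c(\mu)$ for a unique positive measure $\mu$ supported on at most $r$ points. So our map is a continuous bijection of compact Hausdorff spaces.
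\end{proof}

\section{Step loops}\label{step}

In this section, we fix $r\ge2$ and a finite simplicial complex $Y$ of dimension at most $k$, linearly embedded in a Euclidean space.

\begin{defn}
A {\em step loop} is a function $y:\T\to Y$ which is locally constant outside a finite set, taken up to changes on finite sets. We write $J(y)\subset\T$ for its set of jumps, that is, the points at which its two one-sided limits differ. For $j\ge1$, let $\cS_j$ be the space of step loops with at most $j$ jumps, with the $L^1$ metric.
\end{defn}

The circle acts continuously and isometrically on $\cS_j$ by $(ty)(s)=y(s-t)$, so $\cS_j/\T$ is separable and metrizable. Note that $J(ty)=J(y)+t$, so a nonconstant step loop has finite stabilizer. The space $\cS_1=Y$ consists of the constant loops.

\subsection{Dimension estimates}

\begin{lemma}\label{dimension}
(1) $\dim\cS_j/\T\le j(k+1)-1$.

(2) For $l\le r$, the loops in $\cS_r$ fixed by the subgroup of order $l$ have image in $\cS_r/\T$ of dimension at most $\lfloor r/l\rfloor(k+1)-1$.
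\end{lemma}

\begin{proof}
For $2\le i\le j$, let $\Pi_i$ be the space of tuples $(y_1,\dots,y_i;\lambda_1,\dots,\lambda_i)$, where the $\lambda_a$ are positive with sum $1$, and the $y_a\in Y$ satisfy $y_a\ne y_{a+1}$ for $a\in\Z/i$. It is locally compact and second countable, of dimension at most $ik+i-1$. Taking the values $y_a$ on consecutive intervals of lengths $\lambda_a$ defines a continuous map $\Pi_i\to\cS_j/\T$. Its image consists of the loops with exactly $i$ jumps, and its fibers are the orbits of $\Z/i$ acting by cyclic permutation.

The points of $\Pi_i$ with a given stabilizer in $\Z/i$ form a locally closed subset on which this map is locally injective. So $\Pi_i$ is a countable union of compact sets, each of which embeds in $\cS_j/\T$. Together with the constant loops, their images cover $\cS_j/\T$. This proves (1).

The loops in (2) are those of the form $s\mapsto y(ls)$ with $y\in\cS_{\lfloor r/l\rfloor}$. Their space of orbits is therefore homeomorphic to $\cS_{\lfloor r/l\rfloor}/\T$.
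\end{proof}

\subsection{Moments of the jumps}

Jumps can collide or disappear as a loop varies. Nevertheless, one can average them continuously. Let $\cS_r^\circ\subset\cS_r$ denote the nonconstant loops.

\begin{lemma}\label{selection}
There is a continuous equivariant map $\sigma:\cS_r^\circ\to W\setminus\{0\}$ such that $\sigma(y)\in\conv c(J(y))$ for all $y$.
\end{lemma}

\begin{proof}
The set $C(y)=\conv c(J(y))$ is nonempty, compact and convex, and misses $0$ by Lemma~\ref{moments}. Suppose $y_i\to y$, and let $I$ be an open interval containing a jump of $y$. Then $I$ contains a jump of $y_i$ for all large $i$, since an $L^1$ limit of functions constant on $I$ is constant on $I$. Hence every point of $C(y)$ is a limit of points of $C(y_i)$. In other words, $C$ is lower semicontinuous.

Michael's theorem \cite[Theorem $3.2''$]{Mic} states that a lower semicontinuous map from a paracompact space to the nonempty closed convex subsets of a Banach space admits a continuous selection. Let $\sigma_0$ be such a selection for $C$. Since $C(ty)=tC(y)$, the average $\sigma(y)=\int_\T (-t)\,\sigma_0(ty)\,dt$ is a continuous equivariant selection.
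\end{proof}

\subsection{A secondary class}

Let $m$ divide $r!$, and take coefficients in $\Z/m$. The sphere bundle
$$
(S^{2r+1}\times S(W))/\T\longrightarrow\CP^r
$$
has integral Euler class $\pm r!\,u^r$, where $u$ generates $H^2(\CP^r;\Z)$. This vanishes modulo $m$. By the Gysin sequence, we may fix a class $\zeta$ of degree $2r-1$ on the total space which restricts to a generator of $H^{2r-1}(S(W))\simeq\Z/m$ on each fiber.

Let $A$ be a compact metrizable $\T$-space whose stabilizers are finite of order prime to $m$. The fibers of $(S^{2r+1}\times A)/\T\to A/\T$ are lens spaces whose reduced cohomology vanishes in degrees at most $2r$. So by Vietoris--Begle, this map is an isomorphism on $H^{2r-1}$.

\begin{defn}\label{secondary}
For an equivariant map $\alpha:A\to W\setminus\{0\}$, let
$$
\zeta(\alpha)\in H^{2r-1}(A/\T;\Z/m)
$$
be the class corresponding to the pullback of $\zeta$ along the map induced by $\alpha/|\alpha|$.
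\end{defn}

By construction, $\zeta(\alpha)$ is natural in $A$ and depends only on the equivariant homotopy class of $\alpha$. For the projection $\T\times S(W)\to S(W)$, with $\T$ acting freely and transitively on the first factor, it is a generator of $H^{2r-1}(S(W))$.

\section{The lower bound}\label{lower}

We first prove a topological vanishing statement, in which the metric is replaced by a condition on convex hulls. The metric and macroscopic bounds then follow by choosing the ambient vector space.

\subsection{Vanishing of large classes}

\begin{thm}\label{vanishing}
Let $(B,B')$ be a compact polyhedral pair, $\pi:E\to B$ a circle bundle, and $\cO$ a finite open cover of $E$ of multiplicity at most $k+1$. Let $V$ be a normed space, $\phi:B\to V$ a continuous map, and $v_O\in V$ a point for each $O\in\cO$. For $b\in B$, set
$$
\Delta(b)=\conv\bigl(\{\phi(b)\}\cup\{v_O: b\in\pi(O)\}\bigr).
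$$
Suppose $U'\subset U\subset V$ satisfy $\Delta(b)\subset U$ for all $b\in B$, and $\Delta(b)\subset U'$ for all $b\in B'$. If $(k,m)$ is $n$-admissible, then
$$
\phi^*:H^n(U,U';\Z/m)\longrightarrow H^n(B,B';\Z/m)
$$
is zero.
\end{thm}

\begin{proof}
Choose $r$ as in Definition~\ref{admissible}. In both cases, $m$ divides $r!$. All cohomology will have coefficients in $\Z/m$. Fix $\omega\in H^n(U,U')$.

Let $Y\subset\R^{\cO}$ be the nerve of $\cO$, and $g:E\to Y$ the map given by a subordinate partition of unity. Let $h:\R^{\cO}\to V$ be the linear map sending the vertex $O$ to $v_O$. Then $\dim Y\le k$, and $h(g(e))\in\Delta(\pi(e))$ for all $e\in E$.

\smallskip
\noindent{\em Step 1: a sphere bundle.}
Let $\T$ act on $E\times\cP_r$ by $t(e,\mu)=((-t)e,t\mu)$. The action is free, and by Lemma~\ref{moments} the quotient is a bundle
$$
q:\Omega=(E\times\cP_r)/\T\longrightarrow B
$$
with fiber $S^{2r-1}$. Put $\Omega'=q^{-1}(B')$. The equivariant map $(e,\mu)\mapsto c(\mu)$ provides, by Definition~\ref{secondary}, a class $\zeta_\Omega\in H^{2r-1}(\Omega)$ which restricts to a generator on each fiber. By the Leray--Hirsch theorem, it suffices to prove
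\begin{equation}\label{goal}
q^*\phi^*\omega\cup\zeta_\Omega=0\quad\text{in }H^{n+2r-1}(\Omega,\Omega').
\end{equation}

\smallskip
\noindent{\em Step 2: passing to step loops.}
Write $\{x\}\in[0,1)$ for the fractional part. For $\mu\in\cP_r$ and $s\in\T\setminus\supp\mu$, define
$$
\theta_\mu(s)=s+\int_\T\bigl(\tfrac12-\{s-a\}\bigr)\,d\mu(a)\ \in\T.
$$
This function is locally constant off $\supp\mu$, and satisfies $\theta_{t\mu}(s)=\theta_\mu(s-t)+t$. If $\mu_i\to\mu$, then $\theta_{\mu_i}\to\theta_\mu$ almost everywhere. So by dominated convergence, the formula
$$
G(e,\mu)(s)=g(\theta_\mu(s)\,e)
$$
defines a continuous equivariant map $G:E\times\cP_r\to\cS_r$, and
\begin{equation}\label{jumps}
J(G(e,\mu))\subset\supp\mu.
\end{equation}

Let $\bar G:\Omega\to\cS_r/\T$ be the induced map, and consider the compact sets $K=\bar G(\Omega)$ and $K'=\bar G(\Omega')$. Averaging defines a continuous map
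$$
\bar h:\cS_r/\T\longrightarrow V,\qquad \bar h(y)=\int_\T h(y(s))\,ds.
$$
For $x\in\Omega$, the point $\bar h\bar G(x)$ is a finite convex combination of points of $\Delta(q(x))$. Thus $\bar h$ maps $(K,K')$ to $(U,U')$, and the straight line homotopy from $\bar h\bar G$ to $\phi q$ is a homotopy of maps $(\Omega,\Omega')\to(U,U')$. Hence
\begin{equation}\label{factor}
q^*\phi^*\omega=\bar G^*\bar h^*\omega.
\end{equation}

\smallskip
\noindent{\em Step 3: removing the symmetric loops.}
Let $\Sigma\subset K$ be the closed set of orbits fixed by a subgroup of prime order $l$ dividing $m$. It contains all constant loops in $K$. We claim that $\dim\Sigma<n$. In case (a) of Definition~\ref{admissible}, we have $k\ge3$, and Lemma~\ref{dimension} gives
$$
\dim\Sigma\le \tfrac12 r(k+1)-1<r(k-1)<n.
$$
In case (b), we have $l=r$, and the lemma gives $\dim\Sigma\le k<n$.

So $\bar h^*\omega$ vanishes on $(\Sigma,\Sigma\cap K')$. By continuity, it vanishes on $(N,N\cap K')$ for some closed neighborhood $N$ of $\Sigma$ in $K$. By excision and the exact sequence of a triple, it lifts to a class
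$$
\omega'\in H^n(K,K'\cup N).
$$

\smallskip
\noindent{\em Step 4: descending the fiber class.}
Let $M$ be the closure of $K\setminus N$ in $K$. It is disjoint from $\Sigma$, so its preimage $A\subset\cS_r$ is a compact set of nonconstant loops with stabilizers of order prime to $m$. The map of Lemma~\ref{selection} therefore gives a class
$$
\zeta_M=\zeta(\sigma|_A)\in H^{2r-1}(M).
$$
Write $\Omega_M$ and $\Omega_N$ for the preimages of $M$ and $N$ in $\Omega$. For $(e,\mu)\in G^{-1}(A)$, both $c(\mu)$ and $\sigma(G(e,\mu))$ lie in $\conv c(\supp\mu)$, the latter by \eqref{jumps}. This convex set misses $0$ by Lemma~\ref{moments}. So the two maps are equivariantly homotopic in $W\setminus\{0\}$, and
\begin{equation}\label{descend}
\zeta_\Omega|_{\Omega_M}=\bar G^*\zeta_M.
\end{equation}

\smallskip
\noindent{\em Step 5: counting dimensions.}
Since $r(k-1)<n$, Lemma~\ref{dimension} gives
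$$
\dim M\le r(k+1)-1<n+2r-1.
$$
Hence $\omega'|_M\cup\zeta_M=0$ in $H^{n+2r-1}(M,M\cap(K'\cup N))$. By \eqref{descend}, the class $\bar G^*\omega'\cup\zeta_\Omega$ is then killed by the restriction
$$
H^{n+2r-1}(\Omega,\Omega'\cup\Omega_N)\longrightarrow H^{n+2r-1}(\Omega_M,\Omega_M\cap(\Omega'\cup\Omega_N)).
$$
As $\Omega=\Omega_M\cup\Omega_N$, this restriction is an isomorphism by excision. So $\bar G^*\omega'\cup\zeta_\Omega=0$. By \eqref{factor}, its image in $H^{n+2r-1}(\Omega,\Omega')$ is the left hand side of \eqref{goal}.
\end{proof}

\subsection{Filling radius and maps to spheres}\label{metric}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) Let $\delta>\UW_k(E)$, and choose a cover $\cO$ as in Lemma~\ref{cover}. Let $\phi:B\to V=L^\infty(B)$ be the embedding by distance functions. For $O\in\cO$, let $v_O$ be the mean of the pointwise supremum and infimum of the functions in $\phi(\pi(O))$. Then $\|v_O-\phi(b)\|<\delta/2$ for $b\in\pi(O)$. So Theorem~\ref{vanishing} applies with $U$ the open $\delta/2$-neighborhood of $\phi(B)$, and with $B'$ and $U'$ empty.

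The ring $\Z/m$ is self-injective, and every nonzero element of a $\Z/m$-module is detected by a homomorphism to $\Z/m$. So $H^n(U;\Z/m)$ separates the elements of $H_n(U;\Z/m)$. We conclude that $\phi_*[B]=0$, that is, $\FillRad(B;\Z/m)\le\delta/2$.

(2) Suppose $\UW_k(E)<R$. Regard the given map $\phi$ as taking values in $V=\R^{n+1}$. Choose a compact codimension zero submanifold $B_0\subset B$ such that $\phi$ equals a constant $x_0$ outside the interior of $B_0$. Choose a cover $\cO$ of $E|_{B_0}$ as in Lemma~\ref{cover} with $\delta=R$, and points $v_O\in\phi(\pi(O))$. Then $\Delta(b)$ lies in the open ball of radius $R$ about $\phi(b)$.

So Theorem~\ref{vanishing} applies to $(B_0,\partial B_0)$, with $U=V\setminus\{0\}$ and $U'$ the open ball of radius $R$ about $x_0$. The pullback of the standard generator of $H^n(U,U';\Z/m)$ evaluates on the fundamental class to $\deg\phi$. Thus $m$ divides $\deg\phi$, a contradiction.
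\end{proof}

\subsection{Universal covers}

\begin{prop}\label{macro lower}
Let $\phi:B\to X$ be a map of degree $d$ between closed connected oriented smooth $n$-manifolds which induces an isomorphism on $\pi_1$, with $X$ aspherical. Let $E\to B$ be a circle bundle with $\mc\wt E\le k$. If $(k,m)$ is $n$-admissible, then $m$ divides $d$.
\end{prop}

\begin{proof}
We may assume $\phi$ is smooth. Its lift $\wt\phi:\wt B\to\wt X$ is then proper and Lipschitz, of degree $d$. The projection $\wt E\to\wt B$ is a principal bundle whose group is either a circle or $\R$. In the second case it has a continuous section, so the trivial circle bundle over $\wt B$ maps to $\wt E$ over $\wt B$. In either case, we obtain a circle bundle $\pi:E'\to\wt B$, a number $\delta$, and a map from $E'$ to a complex of dimension at most $k$ whose fibers have projections to $\wt B$ of diameter less than $\delta$.

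Triangulate $X$, let $S$ be the set of vertices of $\wt X$, and embed $\wt X$ in $V=\ell^1(S)$. Let $U\subset V$ be the Rips complex, whose simplices are spanned by the subsets of $S$ of diameter at most $D$. Take $D$ so large that $U$ contains $\wt X$, and that the image under $\wt\phi$ of any ball of radius $\delta$ lies in a single simplex of $U$. The torsion-free group $\pi_1(X)$ permutes the simplices of $U$ freely, with finitely many orbits. Since $\wt X$ is contractible, induction over skeleta gives an equivariant retraction $\rho:U\to\wt X$. The images of simplices under $\rho$ have diameter bounded by some $D'$.

Fix $x\in\wt X$, and set $U'=\rho^{-1}(\wt X\setminus\{x\})$. Choose a compact codimension zero submanifold $B_0\subset\wt B$ whose interior contains the preimage of the closed ball of radius $D'$ about $x$. Choose a cover $\cO$ of $E'|_{B_0}$ as in Lemma~\ref{cover}, and points $v_O\in\wt\phi(\pi(O))$. Each $\Delta(b)$ lies in a simplex of $U$ containing $\wt\phi(b)$, and hence lies in $U'$ when $b\in\partial B_0$. Since $\rho\wt\phi=\wt\phi$, Theorem~\ref{vanishing} shows that
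$$
\wt\phi^*:H^n(\wt X,\wt X\setminus\{x\};\Z/m)\longrightarrow H^n(B_0,\partial B_0;\Z/m)
$$
is zero. Evaluating on the fundamental class gives $d\equiv0$ modulo $m$.
\end{proof}

\section{Bundles of small width}\label{examples}

We now show that the bounds of the previous section are attained. Throughout, $X$ is a closed connected oriented smooth $n$-manifold, $n\ge2$, with a smooth triangulation. Write $X^{(k)}$ for its $k$-skeleton. Let $Z\subset X$ be the dual skeleton, the subcomplex of the barycentric subdivision spanned by the barycenters of simplices of dimension greater than $k$. It is compact, and is a finite union of submanifolds of codimension at least $k+1$. Its complement deformation retracts onto $X^{(k)}$. As is usual in constructions of small width (compare \cite{Gwidth, BB}), our aim will be to avoid $Z$.

\subsection{General position and separation}

\begin{lemma}\label{generic}
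Let $f_0:P\to X$ be a smooth map from a closed manifold. Suppose given, for finitely many $j$, a manifold $C_j$ of dimension less than $j(k+1)$ and a smooth map from $C_j$ to the space of $j$-tuples of distinct points of $P$. Then $f_0$ is homotopic to a smooth map $f$ which sends none of the resulting tuples entirely into $Z$.
\end{lemma}

\begin{proof}
Embed $P\subset\R^a$ and $X\subset\R^b$, and let $\rho$ be the projection of a tubular neighborhood onto $X$. Let $\cV$ be a small open ball about $0$ in the space of polynomial maps $\R^a\to\R^b$ of degree at most the largest $j$. For $v\in\cV$, put $f_v=\rho\circ(f_0+v)$. Such polynomials take arbitrary values at any $j$ distinct points, so evaluation $\cV\times C_j\to X^j$ is a submersion. The preimage of $Z^j$ is thus a finite union of submanifolds of dimension less than $\dim\cV$. Its projection to $\cV$ has measure zero, and almost every $f_v$ has the required property.
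\end{proof}

\begin{lemma}\label{separation}
Let $Q$ be a closed oriented manifold, $P\to Q$ a smooth bundle with compact fibers, and $\cW\to Q$ an oriented real vector bundle. Let $\psi:P\to\cW$ be a continuous map over $Q$, and $A\subset P$ a compact set whose fibers satisfy $0\notin\conv\psi(A_x)$ for all $x\in Q$. Then the Euler class of $\cW$ is Poincar\'e dual to a closed oriented submanifold $B\subset Q$ such that $P|_B$ is disjoint from $A$.
\end{lemma}

\begin{proof}
Fix an inner product on $\cW$. For each $x$, the separation theorem gives a vector of $\cW_x$ having positive inner product with all of $\psi(A_x)$. Since $A$ is compact, any local section through this vector has the same property near $x$. A partition of unity now gives a smooth section $\tau$ of $\cW$ with $\langle\tau,\psi\rangle>0$ on $A$. This inequality survives a small perturbation making $\tau$ transverse to zero. Let $B$ be the zero set of $\tau$.
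\end{proof}

\subsection{Realizing the factorial}

\begin{prop}\label{construction}
Let $k\ge2$ and $r\ge1$ satisfy $n\le(r+1)(k-1)$. Then there are a closed oriented $n$-manifold $B$, a map $\phi:B\to X$ of degree $r!$, and a circle bundle $\pi:E\to B$ such that $\phi\pi$ is homotopic to a map into $X^{(k)}$.
\end{prop}

\begin{proof}
For $j\ge r+1$, let $M_j$ be the set of tuples $(s_1,\dots,s_j;\lambda_1,\dots,\lambda_j)$, with $s_i\in\T$ distinct and $\lambda_i$ positive of sum $1$, which satisfy
$$
\textstyle\sum_i\lambda_i\,c(s_i)=0.
$$
We claim that $0$ is a regular value of the left hand side. A real linear functional on $W$ restricts along the moment curve to a trigonometric polynomial $\chi$ of degree at most $r$ and mean zero. If the functional kills the image of the differential, then $\chi'(s_i)=0$ for all $i$, and the values $\chi(s_i)$ agree. Thus $\chi-\chi(s_1)$ has at least $2j>2r$ zeros counted with multiplicity. So $\chi$ is constant, and the functional is zero. It follows that $M_j$ is a manifold of dimension $2j-1-2r$.

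Consider the circle bundle
$$
P=X\times S^{2r+1}\longrightarrow Q=X\times\CP^r.
$$
Let $C_j$ be the quotient of $P\times M_j$ by the free $\T$-action $(z,s_i,\lambda_i)\mapsto(tz,s_i-t,\lambda_i)$. It parametrizes tuples $(s_1z,\dots,s_jz)$ of distinct points of $P$. Since $n\le j(k-1)$, we have
$$
\dim C_j=n+2j-1<j(k+1).
$$
Apply Lemma~\ref{generic} to the projection $P\to X$ and to $C_{r+1},\dots,C_{2r+1}$. Let $f$ be the resulting map, and put $A=f^{-1}(Z)$.

Let $\cW\to Q$ be the quotient of $P\times W$ by $(tz,w)\sim(z,tw)$, and define $\psi(z)=[z,c(0)]$. Then $\psi(sz)=[z,c(s)]$. Suppose $0\in\conv\psi(A_x)$ for some $x\in Q$. Since $W$ has real dimension $2r$, we can write $0$ as a convex combination, with positive coefficients, of the images of $j\le2r+1$ distinct points of $A_x$. By Lemma~\ref{moments}, we have $j\ge r+1$. So these points form a tuple parametrized by $C_j$, contradicting the choice of $f$.

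Lemma~\ref{separation} therefore gives a submanifold $B\subset X\times\CP^r$, dual to $\pm r!\,u^r$, such that $f$ maps $E=P|_B$ into $X\setminus Z$. With a suitable orientation, the projection $\phi:B\to X$ has degree $r!$. Finally, $\phi\pi$ is homotopic to $f|_E$, and hence to a map into $X^{(k)}$.
\end{proof}

\subsection{Adjusting the fundamental group}

\begin{lemma}\label{surgery}
In Proposition~\ref{construction}, suppose $X$ is aspherical, and let $d$ be any multiple of $r!$. Then we may arrange that $B$ is connected, and that $\phi$ has degree $d$ and is surjective on $\pi_1$. If $k\ge3$ and $n\ge4$, we may further arrange that both $\phi$ and $\pi$ induce isomorphisms on $\pi_1$.
\end{lemma}

\begin{proof}
Put $Y=X^{(k)}$, so that $\pi_1(Y)=\pi_1(X)$. Let $L$ be the space of null-homotopic free loops in $Y$, and let $\cL=(S^\infty\times L)/\T$ be the Borel construction for rotation of loops. A map $B\to\cL$ determines a circle bundle $E\to B$ together with a map $g:E\to Y$ which is null-homotopic on fibers. Conversely, every such pair arises in this way.

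A constant loop gives a section of the fibration $L\to\cL\to\CP^\infty$, so $\pi_1(\cL)=\pi_1(L)$. Evaluation $L\to Y$ induces a surjection $\pi_1(\cL)\to\pi_1(X)$. For $k\ge3$ this is an isomorphism, since then $\pi_2(Y)=\pi_2(X)=0$. As $X$ is aspherical, the surjection is induced by a map $\kappa:\cL\to X$. For any $\beta:B\to\cL$, the corresponding map $g$ is homotopic in $X$ to $\kappa\beta\pi$. This characterizes $\kappa\beta$ up to homotopy, because $\pi$ is surjective on $\pi_1$. Thus Proposition~\ref{construction} provides a map $\beta:B\to\cL$ for which $\kappa\beta$ has degree $r!$.

Take a disjoint union of suitably oriented copies of $B$, of total degree $d$. Add a copy of $S^2\times S^{n-2}$, mapping to $\CP^\infty\subset\cL$ through a generator of $\pi_2(\CP^\infty)$; it contributes nothing to the degree. Oriented surgeries over $\cL$ preserve the degree. By surgeries on $0$-spheres, we make the manifold connected and surjective on $\pi_1(X)$. This proves the first assertion.

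Now let $k\ge3$ and $n\ge4$. Since $\pi_1(\cL)=\pi_1(X)$ is finitely presented, finitely many surgeries on circles make the map to $\cL$ an isomorphism on $\pi_1$. All surgeries can be performed away from a sphere $S^2\times\{pt\}$, on which the circle bundle has Euler number $\pm1$. So the fiber of the resulting bundle is null-homotopic in the total space, and $\pi$ is an isomorphism on $\pi_1$.
\end{proof}

\subsection{Sharpness}\label{sharp}

We will use the following elementary fact twice. Suppose a discrete group acts properly, cocompactly and isometrically on a connected Riemannian manifold $\wh E$, and properly and cocompactly on a locally finite complex $\wh Y$. Then the fibers of any continuous equivariant map $\wh E\to\wh Y$ have uniformly bounded diameter. Indeed, the map is proper, and $\wh Y$ is covered by the translates of a compact set.

\begin{lemma}\label{rescale}
Let $X=\R^n/\Gamma$ be a torus, $B$ a closed connected oriented $n$-manifold, and $\phi:B\to X$ a map of degree $d$ which is surjective on $\pi_1$. Let $\pi:E\to B$ be a smooth bundle with closed connected fiber such that $\phi\pi$ is homotopic to a map $g:E\to X^{(k)}$. Then for each $\epsilon>0$, there are a connected finite cover $B'\to B$ and metrics making the pullback $E'\to B'$ a Riemannian submersion, such that $\UW_k(E')<\epsilon$ and $B'$ admits a $1$-Lipschitz map of degree $d$ to the unit sphere.
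\end{lemma}

\begin{proof}
Make $\phi$ smooth, and fix metrics for which $\pi$ is a Riemannian submersion. The map $g$ lifts to an equivariant map of $\Gamma$-covers, whose fibers have diameter at most some $C_1$. For $N\ge1$, let $E_N\to B_N$ be the covers corresponding to $N\Gamma\subset\Gamma$. The fibers of the induced map from $E_N$ to the $k$-skeleton of $\R^n/N\Gamma$ are images of the preceding fibers, so $\UW_k(E_N)\le C_1$.

Compose $B_N\to\R^n/N\Gamma$ with division by $N$, and then with a fixed smooth map $X\to S^n$ of degree one. The result has degree $d$ and Lipschitz constant at most $C_2/N$, with $C_2>0$ independent of $N$. Multiply lengths in $B_N$ and $E_N$ by $C_2/N$, and take $N$ large.
\end{proof}

Combining Lemmas~\ref{surgery} and \ref{rescale}, we find that for $k\ge2$ and $r\geq 1$,
\begin{equation}\label{zero}
w(n,k,d)=0\quad\text{whenever } n\le(r+1)(k-1)\text{ and } r!\text{ divides }d.
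\end{equation}

\begin{proof}[Proof of Theorem~\ref{factorial}]
The given $r$ satisfies $r(k-1)<n\le(r+1)(k-1)$. If $r!$ divides $d$, apply \eqref{zero}. Otherwise $r\ge2$, so $k<n$ and $(k,r!)$ is $n$-admissible. Theorem~\ref{main}(2) then gives $w(n,k,d)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{primes}]
The pair $(\lceil n/p\rceil,p)$ is $n$-admissible. Since width is nonincreasing in $k$, Theorem~\ref{main}(2) gives $w(n,k,d)\ge1$ for $k\le\lceil n/p\rceil$ and $d$ prime to $p$. For $k=\lceil n/p\rceil+1$, apply \eqref{zero} with $r=p-1$ and $d=(p-1)!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{macro}]
That (1) implies (2) is trivial for $r=1$, and is Proposition~\ref{macro lower} with $m=r!$ otherwise. If (2) holds, Lemma~\ref{surgery} gives $B$ and $E$, along with a map $E\to X^{(k)}$ inducing an isomorphism on $\pi_1$. Its lift to universal covers has fibers of uniformly bounded diameter, so $\mc\wt E\le k$.

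For the last assertion, note that $k=\lceil n/2\rceil+1$ gives $r=1$, so $\mc\wt E\le\lceil n/2\rceil+1$ can be achieved in every degree. For odd $d$, Proposition~\ref{macro lower} applied to the pair $(\lceil n/2\rceil,2)$ excludes any smaller value.
\end{proof}

\begin{remark}
For $k\ge3$, the list of coefficients in Theorem~\ref{main}(1) is also complete. Take $r$ as in Theorem~\ref{factorial}, and suppose $m$ does not divide $r!$. A $1$-Lipschitz map from $B$ to the unit sphere extends, one coordinate at a time, to a $\sqrt{n+1}$-Lipschitz map $L^\infty(B)\to\R^{n+1}$. If its degree is $r!$, it follows that $\FillRad(B;\Z/m)\ge1/\sqrt{n+1}$, while $\UW_k(E)$ can be arbitrarily small.
\end{remark}

\section{Torus structure groups}\label{tori}

We return to the setting of Theorem~\ref{torus}. Here we settle for the leading term of the threshold, so a single finite orbit can replace the space of step loops, and compactness can replace Carath\'eodory's theorem.

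\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{torus}(1)]
Write $E=P\times_TF$ for a principal $T$-bundle $P\to B$, and let $\phi:B\to S^n\subset\R^{n+1}$ be $1$-Lipschitz of degree $d$. Suppose $\UW_k(E)<1$. Choose a cover as in Lemma~\ref{cover} with $\delta=1$, and points $v_O\in\phi(\pi(O))$. As in the proof of Theorem~\ref{vanishing}, we obtain maps $g:E\to Y$ and $h:Y\to\R^{n+1}$, with $Y$ a finite complex of dimension at most $k$ and $|hg-\phi\pi|<1$.

Let $\{x_1,\dots,x_\nu\}\subset F$ be an orbit of $T[p]$. Sending $z\in P$ to the unordered tuple of points $g([z,x_i])$ defines a map from $P/T[p]$ to the $\nu$th symmetric power of $Y$. Its image $K$ is compact, of dimension at most $\nu k<n$. Averaging the values of $h$ maps $K$ to $\R^{n+1}\setminus\{0\}$, and the composite from $P/T[p]$ is linearly homotopic in $\R^{n+1}\setminus\{0\}$ to the pullback of $\phi$. So the generator of $H^n(S^n;\Z/p)$ pulls back to zero on $P/T[p]$.

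But $P/T[p]\to B$ is a fiber product of circle bundles whose Euler classes are divisible by $p$. By the Gysin sequence, it is injective on cohomology modulo $p$. Hence $p$ divides $d$.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{torus}(2)]
If $\nu=1$, take $C=0$ and the product of the unit sphere with a small copy of $F$. So suppose $\nu\ge2$.

A probability measure $\mu$ on $F$ supported on fewer than $\nu$ points is not $T[p]$-invariant. The $T$-eigenfunctions span a dense subspace of $C(F,\C)$, so $\mu$ has nonzero integral against some eigenfunction whose character is nontrivial on $T[p]$. These measures form a compact space. Hence there are finitely many such eigenfunctions, with characters $\chi_1,\dots,\chi_a$, which together give an equivariant map $\psi:F\to\C^a$ satisfying
\begin{equation}\label{convex}
0\notin\conv\psi(J)\quad\text{for all }J\subset F\text{ with fewer than $\nu$ points}.
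\end{equation}

Each class $c_1(\chi_i)\in H^2(BT;\Z/p)$ is nonzero, and $H^*(BT;\Z/p)$ is a polynomial ring. So the product of these classes evaluates nontrivially on some product $N\subset BT$ of complex projective spaces, of real dimension $2a$. None of these choices depends on $n$ or $k$. Set $C=2a+\nu\dim F$.

Let $X$ be an $n$-torus, $Q=X\times N$, and $P\to Q$ the bundle with fiber $F$ pulled back from $BT$. The $\nu$-tuples of distinct points lying in a single fiber of $P$ form a manifold of dimension $n+C<\nu(k+1)$. By Lemma~\ref{generic}, the projection $P\to X$ is homotopic to a map $f$ such that $A=f^{-1}(Z)$ meets each fiber in fewer than $\nu$ points. By \eqref{convex}, Lemma~\ref{separation} applies to the vector bundle associated with $\chi_1\oplus\dots\oplus\chi_a$. It gives an $n$-dimensional submanifold $B\subset Q$, of degree prime to $p$ over $X$, such that $P|_B\to X$ is homotopic to a map into $X^{(k)}$.

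Replace $B$ by a component of degree prime to $p$. The image of $\pi_1(B)$ has finite index in $\pi_1(X)$, and we replace $X$ by the corresponding cover. The degree remains prime to $p$, and Lemma~\ref{rescale} completes the proof.
\end{proof}

\end{document}
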